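\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\RR}{\mathcal R}
\newcommand*{\LL}{\mathcal L}
\newcommand*{\TT}{\mathcal T}
\newcommand*{\FF}{\mathfrak F}
\newcommand*{\UU}{\mathfrak U}
\newcommand*{\Sect}{\mathfrak S}
\newcommand*{\Fell}{\mathfrak{Fell}}
\newcommand*{\Act}{\mathfrak{Act}}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Contc}{\textup C_{\textup c}}
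\newcommand*{\Contb}{\textup C_{\textup b}}
\newcommand*{\K}{\textup K}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Hils}{\mathsf H}
\newcommand*{\Xc}{\bar X}
\newcommand*{\Id}{\textup{Id}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}
\newcommand*{\ketbra}[2]{\lvert#1\rangle\langle#2\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Stabilisation over non-Hausdorff groupoids]{Stabilisation for Fell bundles over non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buss and Meyer showed that a saturated Fell bundle over a non-Hausdorff étale groupoid need not be Morita equivalent to an action by automorphisms. We determine how far this obstruction reaches, for all second countable, locally Hausdorff, locally quasi-compact groupoids with Hausdorff object space and a Haar system. It persists in Kasparov theory whenever the groupoid is not Hausdorff. It disappears under the equivalences used in E-theory. Namely, every separable saturated Fell bundle is an asymptotic deformation retract of one that is Morita equivalent to an action, and the categories of actions and of Fell bundles become equivalent after inverting full corner embeddings and surjections with contractible kernel.
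\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A saturated Fell bundle \(\A\) over a groupoid \(G\) is an action of \(G\) by Morita--Rieffel equivalences. When may we replace it by an action by automorphisms?

This is always possible if \(G\) is Hausdorff. The square-integrable sections of \(\A\) form a Hilbert module over the unit fibre \(A\), and \(G\) acts on its compact operators. This is the Packer--Raeburn Stabilisation Trick \cite{PR}, which is extended to Fell bundles over groupoids in \cite{Kum,BMZ,IKSW}. The inner product is the restriction of a convolution product to the object space. If \(G\) is not Hausdorff, this restriction may be discontinuous. The no-go theorem of Buss and Meyer \cite[Theorem~7.1]{BM} says that no other construction helps: for a non-Hausdorff étale groupoid, the Fell bundle that describes the translation action on the arrow space is not Morita equivalent to any action by automorphisms.

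Morita equivalence is much finer than what K-theory needs. So this theorem leaves open whether Fell bundles give anything new in bivariant K-theory, where both kinds of coefficients are in use: MacDonald \cite{Mac} develops Kasparov theory for actions of non-Hausdorff groupoids, and Mart\'inez \cite{Mar} develops E-theory for Fell bundles over inverse semigroups. We shall see that the answer depends on the theory. We do not assume \(G\) to be étale.

For Kasparov cycles, the no-go theorem remains true. If \(G\) is not Hausdorff, then there is a Fell bundle \(\TT\) such that no equivariant Kasparov cycle from an action to \(\TT\) is surjective on the K-theory of all fibres (Theorem~\ref{the:no-go}). Thus \(\TT\) is not even a retract of an action in equivariant Kasparov theory.

Our main result goes in the opposite direction (Theorem~\ref{the:main}). We embed any Fell bundle \(\A\) functorially into a Fell bundle \(\B\) for which the Stabilisation Trick works, and we show that \(\A\) is an asymptotic deformation retract of \(\B\). If \(G\) is Hausdorff, then \(\B=\A\), and we get the theorem of \cite{IKSW}. More is true: the categories of actions and of Fell bundles become \emph{equivalent} when we invert full corner embeddings and surjections with contractible kernel. So any invariant of actions that inverts these maps extends to Fell bundles, in an essentially unique way.

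The idea is to enlarge \(A\) so that the inner product has somewhere to go. Khoshkam and Skandalis \cite{KS} adjoin the discontinuous restrictions themselves, and the weak conditional expectation in \cite{BEM} takes values in \(A''\). These enlargements change the K-theory. We adjoin instead the values of a \emph{universal} conditional expectation. Conditional expectations form a convex set, and this provides the homotopies that we need. The use of a free construction is suggested by Joachim's functorial \(\Cst\)-algebra of a \(\Cst\)-category \cite{Joa}.

The article is organised as follows. Section~\ref{sec:setup} fixes our assumptions and states the main theorem. Section~\ref{sec:universal} constructs \(\B\), and Section~\ref{sec:action} constructs the action that is Morita equivalent to it. Section~\ref{sec:retraction} builds the asymptotic retraction and finishes the proof.

Section~\ref{sec:etale} is about étale groupoids. The full section algebra of a Fell bundle is E-equivalent to the crossed product of the associated action. If the isotropy groups are amenable, a variant of our construction preserves nuclearity.

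Section~\ref{sec:no-go} proves the no-go theorem for Kasparov cycles. Section~\ref{sec:examples} computes \(\B\) for the interval with two origins. It also shows that the main theorem fails for general inverse semigroups, where no Hausdorff object space is available. Appendix~\ref{sec:fields} contains three technical lemmas about upper semicontinuous fields.

\section{Fell bundles and weak equivalences}
\label{sec:setup}

Throughout, \(G\) is a second countable, locally Hausdorff, locally quasi-compact groupoid with Hausdorff object space \(X\), open range and source maps \(r,s\), and a right invariant Haar system \((\lambda_x)\) on the fibres \(G_x\defeq s^{-1}(x)\). Fell bundles are upper semicontinuous, saturated and separable. The fibres of a Fell bundle \(\A\) are denoted by \(A_g\), and \(A\defeq\Cont_0(X,\A)\) is its \emph{unit fibre}. Products of subspaces are closed linear spans.

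As in \cite{BM}, the space \(\Sect(G,\A)\) of \emph{quasi-continuous} sections is spanned by the spaces \(\Contc(U,\A)\) for Hausdorff open subsets \(U\subseteq G\). It is a \(^*\)-algebra under convolution (see \cite[Proposition~4.4]{MW} and \cite[Section~5.2]{BM}). We use without comment that a continuous section with compact support on a closed subset of such a \(U\) extends to an element of \(\Contc(U,\A)\) \cite[Proposition~A.5]{MW2}.

A \emph{morphism} of Fell bundles is a continuous, fibrewise linear map that preserves products and adjoints. This defines a category \(\Fell(G)\). A \emph{homotopy} is a morphism \(\A\to\Cont([0,1],\A')\); equivalently, it is a family of morphisms \(\theta_\sigma\) such that \(\sigma\mapsto\theta_\sigma\circ f\) is norm continuous for all \(f\in\Contc(U,\A)\). Let \(\Act(G)\) be the category of continuous actions of \(G\) by automorphisms on separable \(\Cont_0(X)\)-algebras, with equivariant \(^*\)-homomorphisms. An action \(\alpha\) gives a Fell bundle with fibres \(u_gA_{s(g)}\), where \(u_gu_h=u_{gh}\) and \(u_ga=\alpha_g(a)u_g\). This defines a functor \(\Act(G)\to\Fell(G)\).

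\begin{definition}
\label{def:W}
Let \(W\) consist of the following morphisms:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item embeddings with image \(p\A p\subseteq\A\) for a full projection \(p\in\mathcal M(A)\);
\item fibrewise surjective morphisms with contractible kernel.
\end{enumerate}
In \(\Act(G)\), we require \(p\) to be invariant and the contracting homotopy to be equivariant. A \emph{weak equivalence} is a morphism that becomes invertible in the localisation at \(W\). Two Fell bundles are \emph{Morita equivalent} if they are full corners in the same Fell bundle.
\end{definition}

The two evaluation maps \(\Cont([0,1],\A)\to\A\) belong to (W2) and have a common section. So homotopic morphisms become equal in the localisation. Weak equivalences are inverted by any homotopy invariant, Morita invariant, \(\mathbb Z\)-graded homology theory with long exact sequences for all extensions. Inverting (W2) is the step that turns asymptotic morphisms into morphisms in E-theory (see \cite{CH,Hig}). We work directly with the localisations and do not need a model for equivariant E-theory.

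\begin{theorem}
\label{the:main}
There are functors \(\B\colon\Fell(G)\to\Fell(G)\) and \(D\colon\Fell(G)\to\Act(G)\) and a natural embedding \(\iota\colon\A\to\B(\A)\) with the following properties.
\begin{enumerate}
\item \(\B(\A)\) is naturally Morita equivalent to the Fell bundle of \(D(\A)\).
\item There are a Fell bundle \(\RR\) and morphisms \(j\colon\A\to\RR\), \(\rho\colon\RR\to\A\) and \(q\colon\RR\to\B(\A)\) such that \(q\) is surjective with contractible kernel,
\[
\rho j=\Id,\qquad qj=\iota,\qquad \iota\rho\text{ is homotopic to }q.
\]
Hence \(\iota\) is a weak equivalence.
\item The canonical functor
\[
\Act(G)[W^{-1}]\to\Fell(G)[W^{-1}]
\]
is an equivalence of categories, and \(D\) induces an inverse for it.
\end{enumerate}
If \(G\) is Hausdorff, then \(\iota\) is an isomorphism.
\end{theorem}

The proof will be finished in Section~\ref{sec:retraction}.

\subsection{The closure of the object space}

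Let \(\Xc\) be the closure of \(X\) in \(G\), and let \(\Xc_x\defeq\Xc\cap G_x\).

\begin{lemma}
\label{lem:closure}
\begin{enumerate}
\item The maps \(r\) and \(s\) agree on \(\Xc\), and \(\Xc\) is invariant under inversion and conjugation.
\item Two arrows \(g,g'\) have no disjoint neighbourhoods if and only if \(g'\in g\Xc\).
\item Each \(G_x\) is Hausdorff, and \(X\) is open in \(\Xc\).
\item A compact subset of \(G_x\) lies in a Hausdorff open subset of \(G\) if and only if it contains no two points \(g\neq g'\) with \(g'\in g\Xc\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(x_n\in X\) converge to \(h\). Then \(x_n\) converges to \(r(h)\) and to \(s(h)\), so these are equal. If \(s(g)=s(h)\), then there are \(g_n\to g\) with \(s(g_n)=x_n\) because \(s\) is open. Thus \(g_n=g_nx_n\to gh\) and \(r(g_n)=g_nx_ng_n^{-1}\to ghg^{-1}\). Conversely, if \(g_n\) converges to \(g\) and \(g'\), then \(s(g_n)=g_n^{-1}g_n\to g^{-1}g'\). This gives (1) and (2). If all \(g_n\) lie in \(G_x\), then \(g^{-1}g'=x\) because points are closed. If \(U\) is Hausdorff and open and \(h\in\Xc\cap U\cap s^{-1}(U)\), then \(h=s(h)\) by (2). This gives (3). The set of pairs of distinct, inseparable points is closed in \(G\times G\): it is the closure of the diagonal with all \(U\times U\) for Hausdorff open \(U\) removed. Hence (4) follows from (2) and the tube lemma.
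\end{proof}

We call a compact subset as in (4) \emph{sparse}. Right translation and conjugation preserve sparse sets.

Fix a Fell bundle \(\A\) and let \(V_x\defeq\Contc(\Xc_x,\A)\). This is an \(A_x\)-bimodule with the involution \(v^*(h)\defeq v(h^{-1})^*\). An approximate unit of \(A_x\) acts on it as an approximate unit for the supremum norm. Since \(x\) is isolated in \(\Xc_x\), we may identify \(A_x\) with the sections supported at \(x\). For \(f,f'\in\Contc(G_x,\A)\), define \([f,f']\in V_x\) by
\[
[f,f'](h)\defeq\int_{G_x}f(k)^*f'(kh)\,\mathrm d\lambda_x(k).
\]
If we extend \(f,f'\) to quasi-continuous sections, this is the restriction of \(f^**f'\) to \(\Xc_x\). Let \(g\) be an arrow from \(x\) to \(y\), and let \(a,a'\in A_g\), \(f,f'\in\Contc(G_y,\A)\), \(v\in V_y\). Define \(fa\in\Contc(G_x,\A)\) and \(a^*va'\in V_x\) by
\[
(fa)(k)\defeq f(kg^{-1})a,\qquad (a^*va')(h)\defeq a^*v(ghg^{-1})a'.
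\]
The invariance of the Haar system gives
\begin{equation}
\label{eq:bracket}
[fa,f'a']=a^*[f,f']a'.
\end{equation}

We also fix a countable family \(\UU\) of Hausdorff open subsets of \(G\), closed under inversion and finite intersections, such that any Hausdorff open neighbourhood of a compact set contains a neighbourhood of that set in \(\UU\). The Hausdorff finite unions of sets in a suitable countable basis will do. Let
\[
\FF\defeq\bigoplus_{U\in\UU}\Contc(U,\A),\qquad\norm F\defeq\sum_U\norm{F_U}_\infty.
\]
This separable normed space has an involution and a left action of \(A\) by \((aF)_U(g)\defeq a(r(g))F_U(g)\). An element \(F\) \emph{represents} the quasi-continuous section \(F(g)\defeq\sum_U F_U(g)\). Any quasi-continuous section is of this form.

\section{The universal expectation}
\label{sec:universal}

\begin{definition}
An \emph{expectation} at \(x\in X\) is a linear map \(\Phi\) from \(V_x\) to a \(\Cst\)-algebra such that
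\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \(\Phi(v^*)=\Phi(v)^*\) and \(\Phi(av)=\Phi(a)\Phi(v)\) for \(a\in A_x\), \(v\in V_x\);
\item \(\norm{\Phi(v)}\le\sup_h\norm{v(h)}\) for any matrix \(v\) over \(V_x\) with sparse support;
\item the matrix \((\Phi[f_i,f_j])_{i,j}\) is positive for all \(f_1,\dots,f_n\in\Contc(G_x,\A)\).
\end{enumerate}
\end{definition}

By (E2) and a partition of unity, for each compact \(K\subseteq\Xc_x\) there is a constant \(c_K\), independent of \(\Phi\), with \(\norm{\Phi(v)}\le c_K\norm v_\infty\) if \(\supp v\subseteq K\). So there is a \emph{universal} expectation
\[
\Phi_x\colon V_x\to B_x.
\]
Its image generates \(B_x\), and any expectation factors through a \(^*\)-homomorphism on \(B_x\). The expectation \(v\mapsto v(x)\) gives a \(^*\)-homomorphism \(\epsilon_x\colon B_x\to A_x\) that is left inverse to \(\Phi_x|_{A_x}\). So we view \(A_x\) as a subalgebra of \(B_x\). It contains an approximate unit for \(B_x\). If \(\Xc_x=\{x\}\), then \(B_x=A_x\).

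\subsection{The Fell bundle operations}

We first transport expectations along arrows. The extra generality of the next lemma is needed in Section~\ref{sec:action}.

\begin{lemma}
\label{lem:induce}
Let \(\A'\subseteq\A\) be an ideal or a full corner; we allow \(\A'=\A\). Let \(g\) be an arrow from \(x\) to \(y\), and let \(M\defeq A_gA'_x\). Let \(\Phi\) be an expectation for \(\A'\) at \(x\) by operators on a Hilbert space \(\Hils\). There is an expectation \(\Phi^g\) for \(\A\) at \(y\) by operators on \(M\otimes_{A'_x}\Hils\) with
\[
\braket{a\otimes\xi}{\Phi^g(v)(a'\otimes\xi')}=\braket{\xi}{\Phi(a^*va')\xi'}.
\]
\end{lemma}

\begin{proof}
Let \(v\) have sparse support. Let \(a=(a_1,\dots,a_n)\) be a row in \(M\), and let \(\xi,\xi'\in\Hils^n\). For \(\varepsilon>0\), let \(c\defeq(a^*a+\varepsilon)^{1/2}\) and \(e\defeq ac^{-1}\), so that \(\norm e\le1\). Then
\[
\Bigl\lvert\sum_{i,j}\braket{\xi_i}{\Phi(a_i^*va_j)\xi'_j}\Bigr\rvert
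=\lvert\braket{c\xi}{\Phi(e^*ve)c\xi'}\rvert
\le\norm v_\infty\norm{c\xi}\norm{c\xi'}
\]
by (E1) and (E2). Since \(\norm{c\xi}\to\norm{\sum a_i\otimes\xi_i}\) for \(\varepsilon\to0\), the operator \(\Phi^g(v)\) exists and has norm at most \(\norm v_\infty\). The same computation for matrices gives (E2). Sections with sparse support span \(V_y\), so \(\Phi^g\) is defined everywhere. On \(A_y\), it is the left multiplication action, and (E1) follows from the defining formula.

By \eqref{eq:bracket}, condition (E3) says that \((\Phi[f_ia_i,f_ja_j])_{i,j}\ge0\) for \(f_i\in\Contc(G_y,\A)\) and \(a_i\in M\). If \(\A'\) is an ideal, then the \(f_ia_i\) are sections of \(\A'\), and we are done. If \(\A'=p\A p\), choose an approximate unit for \(A\) of the form \(\sum_le_le_l^*\) with \(e_l\in Ap\). Then \(e_l^*f_ia_i\) is a section of \(\A'\), and \(\sum_l[e_l^*f_ia_i,e_l^*f_ja_j]\) converges to \([f_ia_i,f_ja_j]\) uniformly, with supports in a fixed compact set. So (E3) holds in this case as well.
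\end{proof}

For an arrow \(g\) from \(x\) to \(y\), define the Hilbert \(B_x\)-module
\[
B_g\defeq A_g\otimes_{A_x}B_x\supseteq A_g.
\]
Represent \(B_x\) faithfully on \(\Hils\) and apply Lemma~\ref{lem:induce} with \(\A'=\A\). Write \(T_a\xi\defeq a\otimes\xi\). The algebra \(\Comp(B_g)\) acts faithfully on \(A_g\otimes\Hils\), as the closed span of the operators \(T_abT_{a'}^*\). If \(\sum e_ie_i^*\) with \(e_i\in A_g\) runs through an approximate unit for \(A_y\), then \(\sum_{i,j}T_{e_i}\Phi_x(e_i^*ve_j)T_{e_j}^*\) converges in norm to \(\Phi_x^g(v)\). Thus \(\Phi_x^g\) has values in \(\Comp(B_g)\). It induces a nondegenerate left action of \(B_y\) on \(B_g\). Writing \(a^*b\) for the inner product, this action is determined by
\begin{equation}
\label{eq:covariance}
a^*\Phi_y(v)a'=\Phi_x(a^*va')\qquad\text{for }a,a'\in A_g,\ v\in V_y.
\end{equation}

For composable \(g,h\), the multiplication in \(\A\) gives a unitary
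\[
B_g\otimes_{B_{s(g)}}B_h\cong A_g\otimes_{A_{s(g)}}A_h\otimes_{A_{s(h)}}B_{s(h)}\cong B_{gh}.
\]
It intertwines the left actions, by two applications of \eqref{eq:covariance}. These unitaries are associative; it suffices to check this on \(a\otimes a'\otimes b\) with \(a,a'\in\A\), where it is clear. They are the module structures if \(g\) or \(h\) is a unit. So each \(B_g\) is an invertible correspondence, that is, an imprimitivity bimodule \cite[Lemma~2.4]{EKQR}. Such a family of bimodules and multiplication maps is the same as a saturated Fell bundle over \(G\) with the discrete topology (apply \cite[Theorem~4.8]{BM} to the inverse semigroup \(G\sqcup\{0,1\}\)). We call it \(\B\). It contains \(\A\), and \(B_g=A_gB_{s(g)}\).

\subsection{The topology}

For \(F\in\FF\), let \(\Phi(F)\) be the section \(x\mapsto\Phi_x(F|_{\Xc_x})\) of \(\B\) over \(X\). We have \(\norm{\Phi(F)}_\infty\le\norm F\). The next lemma gives both the topology on \(\B\) and, later, the asymptotic retraction.

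\begin{lemma}
\label{lem:limit}
Let \(x_n\to x\) in \(X\). Let \(\Theta_n\colon\FF\to B_{x_n}\) be linear maps such that
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item \(\Theta_n(F^*)=\Theta_n(F)^*\) and \(\Theta_n(aF)=a(x_n)\Theta_n(F)\) for \(a\in A\);
\item \(\norm{\Theta_n(f)}\le\sup_{h\in\Xc_{x_n}}\norm{f(h)}\) for any matrix \(f\) over one summand \(\Contc(U,\A)\);
\item if \(F_{ij}\) represents \(f_i^**f_j\) for \(f_1,\dots,f_k\in\Sect(G,\A)\), then the distance from \((\Theta_n(F_{ij}))_{i,j}\) to the positive cone tends to \(0\);
\item if \(F\) vanishes on \(\Xc\setminus X\) and \(F|_X=a\in A\), then \(\norm{\Theta_n(F)-a(x_n)}\to0\).
\end{enumerate}
Then there is a \(^*\)-homomorphism \(B_x\to Q\defeq\prod B_{x_n}\big/\bigoplus B_{x_n}\) that maps \(\Phi(F)(x)\) to \([\Theta_n(F)]\) and \(a(x)\) to \([a(x_n)]\) for all \(F\in\FF\), \(a\in A\).
\end{lemma}

\begin{proof}
Let \(\Theta(F)\defeq[\Theta_n(F)]\). Let \(f\) be a matrix over \(\Contc(U,\A)\). Its support is compact, its norm function is upper semicontinuous, and \(\Xc\) is closed. So (L2) gives \(\norm{\Theta(f)}\le\sup_{h\in\Xc_x}\norm{f(h)}\). Thus \(\Theta\) induces a completely contractive map \(\Contc(U\cap\Xc_x,\A)\to Q\) for each \(U\in\UU\). The maps for \(U\) and \(U'\) agree on \(\Contc(U\cap U'\cap\Xc_x,\A)\) by (L4) with \(a=0\). Since \(\Xc_x\) is Hausdorff, partitions of unity glue them to a linear map \(\Phi'\colon V_x\to Q\) with \(\Phi'(F|_{\Xc_x})=\Theta(F)\). It satisfies (E2) by Lemma~\ref{lem:closure}.(4), and (E3) by (L3).

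Choose \(U\in\UU\) with \(x\in U\) and \(U\cap\Xc\subseteq X\). Then \(U\cap X\) is closed in \(U\). So any \(a\in A\) agrees near \(x\) with the restriction to \(X\) of some \(f\in\Contc(U,\A)\), and (L4) applies to \(f\). Hence \(\Phi'(a(x))=[a(x_n)]\). Now (E1) follows from (L1). So \(\Phi'\) is an expectation, and it factors through \(B_x\).
\end{proof}

\begin{proposition}
\label{pro:B}
There is a topology that makes \(\B\) a Fell bundle over \(G\), such that the inclusion \(\iota\colon\A\to\B\) and the sections \(\Phi(F)\) are continuous.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:generate} to \(\Sigma\defeq A\cup\Phi(\FF)\). Its first condition has been checked. The maps \(\Theta_n(F)\defeq\Phi(F)(x_n)\) satisfy (L1)--(L4). So Lemma~\ref{lem:limit} gives \(\limsup\norm{w(x_n)}\le\norm{w(x)}\) for any polynomial \(w\) in \(\Sigma\). This is the second condition. The third one is clear for elements of \(A\). Let \(F\in\FF\), and let \(a,a'\) be continuous sections of \(\A\) near \(g_0\). Apply Lemma~\ref{lem:translate} to each summand of \(F\), and use \eqref{eq:covariance} and (E2). This gives \(F'\in\FF\) with
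\begin{equation}
\label{eq:Fprime}
a(g)^*\,\Phi(F)(r(g))\,a'(g)\sim\Phi(F')(s(g))\qquad\text{at }g_0.
\end{equation}
Here \(\sim\) means that the norm of the difference vanishes at \(g_0\) and is continuous there. This is the third condition.
\end{proof}

\section{The action by automorphisms}
\label{sec:action}

We now carry out the Stabilisation Trick as in \cite{Kum,IKSW}, with \(\Phi_x\) in place of the restriction to the object space. Let \(E_x\) be the Hausdorff completion of \(\Contc(G_x,\A)\odot B_x\) for the inner product
\[
\braket{f\otimes b}{f'\otimes b'}\defeq b^*\,\Phi_x[f,f']\,b',
\]
which is positive by (E3). If \(f\) has sparse support, then \([f,f]\) is supported at \(x\). So
\begin{equation}
\label{eq:sparse}
\braket{f\otimes b}{f\otimes b}=b^*\Bigl(\int_{G_x}f(k)^*f(k)\,\mathrm d\lambda_x(k)\Bigr)b.
\end{equation}
If we let \(f\) concentrate near \(x\), the integral approximates any given positive element of \(A_x\). Thus \(E_x\) is a full Hilbert \(B_x\)-module. The sections \(x\mapsto f|_{G_x}\otimes b(x)\) for \(f\in\Sect(G,\A)\), \(b\in B\) have inner products in \(B\) because \(f^**f'\) is quasi-continuous. So they span a full Hilbert \(B\)-module \(E\) with fibres \(E_x\). It is separable by \eqref{eq:sparse}. Let
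\[
D(\A)\defeq\Comp(E).
\]

\begin{proposition}
\label{pro:action}
There is a continuous action of \(G\) on \(D(\A)\) whose Fell bundle is Morita equivalent to \(\B\).
\end{proposition}

\begin{proof}
Define
\[
W_g\colon E_{r(g)}\otimes_{B_{r(g)}}B_g\to E_{s(g)},\qquad f\otimes ab\mapsto fa\otimes b,
\]
for \(a\in A_g\), \(b\in B_{s(g)}\). This preserves inner products by \eqref{eq:bracket} and \eqref{eq:covariance}. It has dense range because \(A_g^*A_g=A_{s(g)}\). So it is unitary. Write \(\xi\cdot\beta\defeq W_g(\xi\otimes\beta)\). This is the module structure if \(g\) is a unit. We have \((\xi\cdot\beta)\cdot\beta'=\xi\cdot(\beta\beta')\): both sides are isometries on \(E_{r(g)}\otimes B_g\otimes B_h\), and they agree on the elements \(f\otimes a\otimes a'b\), which span a dense subspace.

If \(f\in\Contc(U,\A)\), \(b\in B\), and \(a\) is a continuous local section of \(\A\), then \(g\mapsto fa(g)\otimes b(s(g))\) is continuous by Lemma~\ref{lem:translate} and \eqref{eq:sparse}. The sections \(f\otimes a(g)b(s(g))\) generate the field of the domains of the isometries \(W_g\). Hence \((\xi,\beta)\mapsto\xi\cdot\beta\) is continuous.

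Since \(B_g\) is an imprimitivity bimodule, \(T\mapsto W_g(T\otimes1)W_g^*\) is an isomorphism \(\Comp(E_{r(g)})\to\Comp(E_{s(g)})\). Let \(\alpha_g\) be its inverse. Then \(\alpha_g\alpha_h=\alpha_{gh}\), and \(\alpha\) is continuous because
\[
\alpha_g\bigl(\ketbra{\xi\cdot\beta}{\eta\cdot\beta'}\bigr)=\ketbra{\xi\beta\beta'^*}{\eta}.
\]
Let \(\tilde E\defeq B\oplus E\). Let \(\LL\) be the linking Fell bundle with fibres \(\tilde E_{r(g)}\otimes B_g\otimes\tilde E_{s(g)}^*\), topologised by tensor products of continuous sections. The two summands of \(\tilde E\) give full corners in \(\LL\). The first one is \(\B\). The second one has the fibres
\[
\Comp(E_{s(g)},E_{r(g)}\otimes B_g)=W_g^*\,\Comp(E_{s(g)}).
\]
It is the Fell bundle of \(\alpha\), with \(u_g=W_g^*\).
\end{proof}

\begin{proposition}
\label{pro:functor}
The constructions \(\B\), \(\LL\) and \(D\) are functorial, and the embeddings \(\A\to\B\to\LL\leftarrow D\) are natural. The functor \(D\) preserves homotopies, extensions and full corner embeddings. Hence it preserves the class \(W\).
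\end{proposition}

\begin{proof}
Let \(\theta\colon\A\to\A'\) be a morphism; we add primes to objects built from \(\A'\). The map \(v\mapsto\Phi'_x(\theta\circ v)\) is an expectation. So \(\theta\) extends to \(B_x\to B'_x\), and then to \(B_g\to B'_g\) by \(ab\mapsto\theta(a)\theta(b)\). This preserves right module structures and inner products. It also preserves left module structures because \(\Phi_{r(g)}(v)a=\lim\sum_ie_i\Phi_{s(g)}(e_i^*va)\) for an approximate unit \(\sum e_ie_i^*\) with \(e_i\in A_g\). So it preserves products and adjoints. It maps \(\Phi(F)\) to \(\Phi'(\theta\circ F)\), so it is continuous. The map \(E\to E'\), \(f\otimes b\mapsto(\theta\circ f)\otimes\theta(b)\), is compatible with inner products and with \(W_g\). It induces the required morphisms on \(D\) and \(\LL\). A homotopy gives norm continuous paths on the generators of \(B\) and \(E\), by \(\norm{\Phi(F)}\le\norm F\) and \eqref{eq:sparse}. So \(D\) preserves homotopies.

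Now let \(\A'\subseteq\A\) be an ideal or a full corner. Represent \(B'_x\) faithfully and nondegenerately on \(\Hils\). Lemma~\ref{lem:induce} with \(g=x\) gives a representation of \(B_x\). Its composite with \(B'_x\to B_x\) contains the given representation, on the subspace \(A'_x\otimes\Hils\). Hence \(B'_x\to B_x\) is injective. So \(E'\to E\) is isometric and \(D(\A')\to D(\A)\) is injective.

Let \(\A'\) be an ideal with quotient \(\A''\). Then \(B'_x\) is an ideal in \(B_x\) because \(\Phi_x(v)ab=\Phi_x(va)b\in B'_x\) for \(a\in A'_x\), \(b\in B'_x\). The expectation \(V_x\to B_x/B'_x\) descends to \(V''_x=V_x/V'_x\). The result is an expectation for \(\A''\), since matrices of sections on a Hausdorff open set lift with almost the same norm. So \(B_x/B'_x=B''_x\). The identity \(f\otimes ab=fa\otimes b\) shows that \(E'=EB'\). The map \(E\to E''\) has dense range and is compatible with inner products, so \(E''=E/EB'\). Hence \(\Comp(E')\to\Comp(E)\to\Comp(E'')\) is an extension.

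Let \(\A'=p\A p\) with \(p\) full. Insert an approximate unit \(\sum e_le_l^*\) with \(e_l\in Ap\) between the factors of a product of generators. This shows that \(B'=pBp\). Pointwise left multiplication by \(p\) on the sections \(f\) defines a projection \(\tilde p\) on \(E\), which commutes with all \(W_g\). The same approximate unit shows that \(E'=\tilde pEp\). Since \(p\) is full in \(B\), we get \(\Comp(E')=\tilde p\Comp(E)\tilde p\). The inner products of \(E'\) span \(pBp\), so \(\tilde pE\) is a full Hilbert \(B\)-module. Thus \(\tilde p\) is an invariant, full projection.
\end{proof}

\section{The asymptotic retraction}
\label{sec:retraction}

The retractions \(\epsilon_x\colon B_x\to A_x\) send \(\Phi(F)\) to the section \(F|_X\), which is usually discontinuous. We are going to approximate it by continuous sections. For each open subset \(O\subseteq X\), choose functions \(\varphi^O_m\in\Contc(O,[0,1])\) that converge pointwise to the characteristic function of \(O\). Define linear contractions
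\[
\Psi^m\colon\FF\to A,\qquad\Psi^m(F)\defeq\sum_U\varphi^{U\cap X}_m\cdot F_U|_{U\cap X}.
\]
Then \(\Psi^m(F)(y)\to F(y)\) for each \(y\in X\). The maps \(F\mapsto\Psi^m(F)(y)\) satisfy (L1) and (L2), and so do their convex combinations. We get the other properties from a convexity argument of the kind used for quasicentral approximate units in \cite{Arv}.

\begin{lemma}
\label{lem:asymptotic}
There is a piecewise linear path \((\Psi_t)_{t\ge0}\) of convex combinations of the maps \(\Psi^m\) with the following properties for \(t\to\infty\):
\begin{enumerate}
\item if \(F|_X=a\in A\), then \(\norm{\Psi_t(F)-a}\to0\);
\item if \(F\in\Mat_k(\FF)\) and \(F(y)\ge0\) for all \(y\in X\), then
\[
\sup_{y\in X}\dist\bigl(\Psi_t(F)(y),\Mat_k(A_y)_+\bigr)\to0;
\]
\item if \(U\in\UU\), \(a,a'\in\Contc(U,\A)\), \(\chi\in\Contc(U)\) and \(F,F'\in\FF\), then
\begin{multline*}
\limsup_{t\to\infty}\,\sup_{g\in U}\norm{a(g)^*\Psi_t(F)(r(g))a'(g)-\chi(g)\Psi_t(F')(s(g))}\\
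\le\sup_{g\in U}\norm{a(g)^*F(r(g))a'(g)-\chi(g)F'(s(g))}.
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
The data in these conditions run through subsets of countably many separable normed spaces, and all our maps are contractive. So it suffices to treat a dense sequence of instances. Each instance and each convex combination \(\Psi\) give a \emph{defect function}. In (1), it is \(y\mapsto\norm{\Psi(F)(y)-a(y)}\). In (2), it is the distance displayed there. In (3), it is the positive part of the difference between the norm on the left, as a function of \(g\), and the constant on the right.

These functions are upper semicontinuous. In (2), this is so because the distance is the infimum of \(\norm{\Psi(F)(y)-b(y)}\) over \(b\in\Mat_k(A)_+\). For a fixed instance, they are uniformly bounded, vanish outside a fixed compact Hausdorff set, depend convexly on \(\Psi\), and converge pointwise to \(0\) along \((\Psi^m)\). Apply Lemma~\ref{lem:convex} to the disjoint union of the compact sets for the first \(n\) instances. This gives a convex combination \(\Psi_n\) whose first \(n\) defect functions are less than \(2^{-n}\). Interpolate linearly between \(\Psi_n\) and \(\Psi_{n+1}\). By convexity, the same bound holds on \([n,n+1]\).
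\end{proof}

Let \(P\defeq[0,\infty)\times[0,1]\). We define elements and a subalgebra of \(\Contb(P,B)\) by
\begin{align*}
\hat F(t,\tau)&\defeq(1-\tau)\Phi(F)+\tau\Psi_t(F),\\
J&\defeq\{w\in\Cont_0(P,B)\mid w(t,1)\in A\text{ for all }t\}.
\end{align*}
The image \(J_x\) of \(J\) in \(\Cont_0(P,B_x)\) consists of all functions with \(w(t,1)\in A_x\). View elements of \(A\) as constant functions, and let \(\Sigma\defeq A\cup J\cup\{\hat F\mid F\in\FF\}\). Let \(R_x\subseteq\Contb(P,B_x)\) be the \(\Cst\)-algebra generated by the image of \(\Sigma\), and let \(R_g\defeq A_gR_{s(g)}\subseteq\Contb(P,B_g)\). For \(w\in R_g\), define
\[
\rho(w)\defeq w(0,1)\in A_g,\qquad q(w)\defeq\lim_{t\to\infty}w(t,0)\in B_g.
\]
Thus \(q(\hat F)=\Phi(F)\) and \(q(J)=0\). Let \(j\colon A_g\to R_g\) be the inclusion of constant functions.

\begin{proposition}
\label{pro:retraction}
The spaces \(R_g\) form a Fell bundle \(\RR\) over \(G\), and \(j,\rho,q\) are morphisms with the properties in Theorem~\textup{\ref{the:main}.(2)}.
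\end{proposition}

\begin{proof}
Let \(x_n\to x\), \(t_n\to\infty\) and \(\tau_n\in[0,1]\). The maps \(F\mapsto\Psi_{t_n}(F)(x_n)\) satisfy (L3) and (L4) by Lemma~\ref{lem:asymptotic}. The conditions (L1)--(L4) are preserved by convex combinations, so they hold for
\begin{equation}
\label{eq:mixture}
\Theta_n(F)\defeq\hat F(t_n,\tau_n)(x_n).
\end{equation}
Since elements of \(J\) vanish at infinity, Lemma~\ref{lem:limit} gives
\begin{equation}
\label{eq:key}
\limsup_n\norm{w(t_n,\tau_n)(x_n)}\le\norm{q(w)(x)}
\end{equation}
for any polynomial \(w\) in \(\Sigma\). For \(x_n=x\), this estimate extends to all of \(R_x\). So the kernel of \(q\) on \(R_x\) is \(J_x\), and \(R_x/J_x\cong B_x\).

We check the conditions of Lemma~\ref{lem:generate}. The algebra \(A_x\) acts nondegenerately on \(J_x\) and on \(B_x\), hence on \(R_x\). This is the first condition.

Let \(w\) be a polynomial, \(x_n\to x\) and \(p_n\in P\). After passing to a subsequence, \(p_n\) converges in \(P\) or tends to infinity. In both cases, \(\limsup\norm{w(p_n)(x_n)}\le\sup_p\norm{w(p)(x)}\). In the first case, this follows from the norm continuity of \(w\colon P\to B\), and in the second from \eqref{eq:key}. This is the second condition.

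Let \(a,a'\) be continuous sections of \(\A\) near \(g_0\), and let \(F\in\FF\). Choose \(F'\) as in \eqref{eq:Fprime}. Applying \(\epsilon_{s(g)}\) and \eqref{eq:covariance}, we get \(a(g)^*F(r(g))a'(g)\sim F'(s(g))\). Let
\[
\delta(g,p)\defeq a(g)^*\,\hat F(p)(r(g))\,a'(g)-\hat F'(p)(s(g)).
\]
Use Lemma~\ref{lem:asymptotic}.(3) with \(\chi a\) in place of \(a\), where \(\chi\) has small support and is \(1\) near \(g_0\). Together with \eqref{eq:Fprime}, this shows that \(\norm{\delta(g,p)}\to0\) for \((g,p)\to(g_0,\infty)\), also for \(g=g_0\). So \(\delta(g_0,\cdot)\in J_{s(g_0)}\). Lift it to \(w\in J\). The function \(\norm{\delta(g,p)-w(p)(s(g))}\) is upper semicontinuous, vanishes for \(g=g_0\), and tends to \(0\) for \((g,p)\to(g_0,\infty)\). By compactness of \(P\cup\{\infty\}\), its supremum over \(p\) tends to \(0\) for \(g\to g_0\). This is the third condition for \(\hat F\), with \(b'=\hat F'+w\). For \(b\in J\), the same argument applies to \(\delta(g,p)=a(g)^*b(p)(r(g))a'(g)\). The case \(b\in A\) is clear.

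Thus \(\RR\) is a Fell bundle, and \(j,\rho,q\) are morphisms. Clearly, \(\rho j=\Id\), \(qj=\iota\), and \(q\) is surjective. The kernel of \(q\) has the fibres \(A_gJ_{s(g)}\). It is contracted by the shifts \(w\mapsto w(\cdot+\sigma,\cdot)\) for \(\sigma\in[0,\infty]\). Evaluate \(w\in\RR\) first at \((0,\tau)\) with \(\tau\) going from \(1\) to \(0\), and then at \((t,0)\) with \(t\) going from \(0\) to \(\infty\). This path is norm continuous on each element of \(\Sigma\). So it is a homotopy from \(\iota\rho\) to \(q\).

In the localisation, \(\iota\rho=q\) is invertible and \(\rho j=\Id\). So \(\rho\) is invertible, and hence so is \(\iota\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
Statements (1) and (2) are Propositions \ref{pro:action}, \ref{pro:functor} and~\ref{pro:retraction}. If \(G\) is Hausdorff, then \(\Xc=X\) and \(\B=\A\).

Both \(D\) and the functor \(\Act(G)\to\Fell(G)\) preserve \(W\), so they descend to the localisations. The natural weak equivalences
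\begin{equation}
\label{eq:zigzag}
\A\to\B(\A)\to\LL(\A)\leftarrow D(\A)
\end{equation}
show that their composite on \(\Fell(G)[W^{-1}]\) is isomorphic to the identity.

Now let \(\A\) come from an action, with unitary multipliers \(u_g\). Since \(A\) is nondegenerate in \(B\) and \(R\), the \(u_g\) extend to unitary multipliers of \(\B\) and \(\RR\). So these Fell bundles come from continuous actions. The morphisms \(\iota,j,\rho,q\) and both homotopies in Proposition~\ref{pro:retraction} are \(\A\)-bimodule maps, hence equivariant. The multipliers \(u_g\oplus W_g^*\) show that \(\LL\) also comes from an action, for which both corners are invariant. All this is natural for equivariant \(^*\)-homomorphisms. Thus \eqref{eq:zigzag} is a natural chain of weak equivalences in \(\Act(G)\) in this case. So the other composite is isomorphic to the identity as well.
\end{proof}

\section{Étale groupoids}
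\label{sec:etale}

Let \(G\) be étale in this section. Let \(\Cst(G,\A)\) be the full section \(\Cst\)-algebra.

\begin{corollary}
The map \(\Cst(G,\A)\to\Cst(G,\B)\) is invertible in E-theory, and \(\Cst(G,\B)\) is Morita--Rieffel equivalent to \(D(\A)\rtimes G\). In particular, there is a natural isomorphism
\[
\K_*(\Cst(G,\A))\cong\K_*(D(\A)\rtimes G).
\]
\end{corollary}

\begin{proof}
The algebra \(\Cst(G,\A)\) is universal for representations of the associated Fell bundle over the inverse semigroup of bisections (\cite[Theorem~2.13]{BE}, \cite[Corollary~5.6]{BM}). Nondegenerate representations of an ideal extend, representations that kill an ideal descend to the quotient, and representations of a full corner may be induced. So this functor preserves extensions and full corners. It also preserves homotopies. Hence its composite with the E-theory functor inverts \(W\). Now use \eqref{eq:zigzag}.
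\end{proof}

We make no such claim for reduced section algebras, which need not preserve extensions.

Free constructions tend to destroy nuclearity. In the étale case, a smaller class of expectations avoids this.

\begin{proposition}
Let \(A\) be nuclear, and assume that each \(\Xc_x\) generates an amenable group. Then \(\A\) is weakly equivalent to an action on a nuclear \(\Cst\)-algebra.
\end{proposition}

\begin{proof}
Let \(\Omega\) be the compact space of functions \(\phi\colon\Xc_x\to[0,1]\) with \(\phi(x)=1\). Let \(N_\phi\) be the group generated by \(\{h\mid\phi(h)\neq0\}\). Call an expectation \emph{elementary} if there are \(\phi\in\Omega\) and a representation \(\pi\) of \(\A|_{N_\phi}\) such that \(\Phi(a\delta_h)=\phi(h)\pi(a)\) for \(a\in A_h\), \(h\in\Xc_x\); this is read as \(0\) if \(\phi(h)=0\). Replace \(B_x\) by its quotient by the common kernel of the elementary expectations.

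The proofs of Propositions \ref{pro:B}, \ref{pro:action} and~\ref{pro:retraction} use the universal property of \(B_x\) for only three kinds of expectations. The first is \(\epsilon_x\), which is elementary. The second is \(\Phi^g\) for \(\A'=\A\), where we may now take a direct sum of elementary expectations for \(\Phi\). If \(\Phi\) is elementary, then so is \(\Phi^g\), with the function \(h\mapsto\phi(g^{-1}hg)\) and the representation induced from \(\pi\) by \(A_g\).

The third is the limit in Lemma~\ref{lem:limit} for the maps \eqref{eq:mixture}, including the case \(\tau_n=0\). The norm on \(Q\) is now computed by ultraproducts of elementary expectations \((\phi_n,\pi_n)\) at \(x_n\). Fix such a sequence and a free ultrafilter. For \(h\) in the isotropy group at \(x\), choose a bisection \(U\in\UU\) through \(h\). Let \(h_n\in U\) have source \(x_n\), for large \(n\). The \(h\) with \(h_n\in N_{\phi_n}\) along the ultrafilter form a group \(N\). The formula \(\pi(f(h))\defeq[\pi_n(f(h_n))]\) for \(f\in\Contc(U,\A)\) defines a representation of \(\A|_N\) because the operations in \(\A\) are continuous. The image of \(\Theta_n(f)\) is \(c_n\pi_n(f(h_n))\), where \(c_n\in[0,1]\) does not depend on \(f\) and vanishes unless \(h_n\in N_{\phi_n}\). Indeed, \(\Psi_{t_n}\) only contributes if \(h_n=x_n\). So the limit is elementary, with \(\phi(h)=\lim c_n\) for \(h\neq x\). Hence the three propositions hold for the smaller algebras.

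The sets \(\Omega_h\defeq\{\phi\mid h\in N_\phi\}\) are open. The spaces \(\Cont_0(\Omega_h,A_h)\) form a possibly non-saturated Fell bundle over the amenable group generated by \(\Xc_x\), with nuclear unit fibre \(\Cont(\Omega,A_x)\). So its full section algebra is nuclear \cite[Theorem~20.7 and Proposition~25.10]{Exel}. This algebra is generated by the functions \(\phi\mapsto\phi(h)a\) for \(h\in\Xc_x\), \(a\in A_h\). Indeed, they generate the unit fibre by the Stone--Weierstraß Theorem, and \(\Omega_k\) is the union of the sets \(\{\phi\mid\phi(h_1)\dotsm\phi(h_m)\neq0\}\) for \(k=h_1^{\pm1}\dotsm h_m^{\pm1}\). Each elementary expectation gives a representation that maps these generators to \(\Phi(a\delta_h)\). So the new \(B_x\) is a quotient of a nuclear \(\Cst\)-algebra. A \(\Cont_0(X)\)-algebra with nuclear fibres is nuclear. Thus \(B\) and \(\Comp(E)\) are nuclear.
\end{proof}

\section{Kasparov cycles are not enough}
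\label{sec:no-go}

Let \(\mathcal D\) be the Fell bundle of a continuous, possibly twisted action of \(G\) on a \(\Cst\)-algebra \(D\). An equivariant correspondence from \(\mathcal D\) to \(\A\) (see \cite{BMZ}) is a \(\Cont_0(X)\)-linear correspondence \(E\) with a continuous family of unitaries \(E_{r(g)}\otimes A_g\cong D_g\otimes E_{s(g)}\), which are the canonical ones for units and satisfy some algebraic conditions. Since \(D_g=u_gD_{s(g)}\), the right hand side is \(E_{s(g)}\) as a Hilbert module. So \(E\) has the following property.

\begin{definition}
A Hilbert \(A\)-module \(E\) is \emph{movable} if there are maps \(E_{r(g)}\times A_g\to E_{s(g)}\), \((\xi,a)\mapsto\xi\cdot a\), which are jointly continuous in \((\xi,a)\) and equal to the module structure for \(g\in X\).
\end{definition}

By an \emph{equivariant Kasparov cycle} from \(D\) to \(\A\), we mean a \(\Cont_0(X)\)-linear Kasparov cycle for \((D,A)\) whose essential submodule \(D\cdot E\) is an equivariant correspondence. We need no invariance condition on its operator.

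\begin{theorem}
\label{the:no-go}
Assume that \(G\) is not Hausdorff. There are a Fell bundle \(\TT\) with type~I unit fibre and \(x\in X\) such that no equivariant Kasparov cycle from a \textup(twisted\textup) action \(D\) to \(\TT\) induces a surjection \(\K_*(D_x)\to\K_*(T_x)\). If \(G\) is étale, we may take the Fell bundle that describes the translation action on the arrow space.
\end{theorem}

Thus \(\TT\) is not a retract of an action in any Kasparov category whose morphisms are given by such cycles and whose product is compatible with restriction to fibres.

We first describe the Fell bundles that we need. Let \(Y\subseteq X\) be closed. Then \(G\) acts on \(Z\defeq s^{-1}(Y)\) by left translation. For \(Y=X\), the following is the Fell bundle for this action from \cite[Section~6.1]{BM} and \cite{BM2}. Enumerate the sets \(Z\cap U\) for \(U\in\UU\) as \((Z_i)_{i\in\mathbb N}\). Let \(Z^y\defeq Z\cap r^{-1}(y)\), which is Hausdorff. Define
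\[
T_g\defeq\bigl\{m\in\Cont_0\bigl(Z^{s(g)},\Comp(\ell^2\mathbb N)\bigr)\bigm|m_{ij}(z)=0\text{ unless }gz\in Z_i,\ z\in Z_j\bigr\}.
\]
For \(m\in T_g\) and \(m'\in T_{g'}\), let \((mm')(z)\defeq m(g'z)m'(z)\) and \(m^*(z)\defeq m(g^{-1}z)^*\). A partition of unity shows that \(T_gT_{g'}=T_{gg'}\). The topology over \(U\in\UU\) is generated by the finite sums \(a(g)=\sum f_{ij}(g,\cdot)e_{ij}\), where \(f_{ij}\) is continuous with compact support on the open subset \(\{(g,z)\mid gz\in Z_i\}\) of the Hausdorff space \(U\times_XZ_j\).

We check that \(\norm{a(g)}\) is upper semicontinuous. Let \(g_n\to g\) in \(U\) and \(z_n\in Z^{s(g_n)}\). Pass to a subsequence such that, for each relevant \(j\), the sequence \((z_n)\) either converges in \(Z_j\) or has no cluster point there. Then \(a(g_n)(z_n)\) converges to the sum of the matrices \(a(g)(z)\) over the distinct limits \(z\). Two distinct limits never lie in the same \(Z_j\), and their translates by \(g\) never lie in the same \(Z_i\). So these matrices use disjoint rows and disjoint columns, and their sum has norm at most \(\norm{a(g)}\). The involution preserves our sections. The entries of a product are sums of functions \(f_{ij}(g,g'z)f'_{jk}(g',z)\). These are continuous, and they have compact support because \(Z_j\) is Hausdorff. So the multiplication is continuous, and \(\TT\) is a Fell bundle.

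The unit fibre \(T\) is the closed span of the spaces \(\Contc(Z_i\cap Z_j)e_{ij}\). Its fibre \(T_y\) is a full hereditary subalgebra of \(\Cont_0(Z^y,\Comp)\). So \(T\) is type~I and \(\K_*(T_y)\cong\K^*(Z^y)\).

\begin{lemma}
\label{lem:vanish}
Let \(x_n\in Y\) converge to \(h\in\Xc_x\setminus\{x\}\). If \(E\) is a movable Hilbert \(T\)-module, then \(\braket\xi\xi(z)=0\) for all \(\xi\in E\) and \(z\in G_x\).
\end{lemma}

\begin{proof}
Choose \(z_n\to z\) with \(s(z_n)=x_n\). Then \(z_n\) also converges to \(z'\defeq zh\neq z\). The units \(y_n\defeq r(z_n)\) converge both to \(y\defeq r(z)\) and to \(k\defeq zz'^{-1}\). Let \(z\in Z_i\) and \(z'\in Z_j\). Choose a section \(a(g)=f(g,\cdot)e_{ij}\) near \(k\) with \(f(k,z')=1\), and \(\eta\in E\) with \(\eta(y)=\xi(y)\cdot a(k)\). By continuity, \(\norm{\xi(y_n)a(y_n)-\eta(y_n)}\to0\). Take the inner product with \(\xi(y_n)\) and evaluate its \((i,j)\)-entry at \(z_n\). This gives
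\[
\braket\xi\xi_{ii}(z_n)\,f(y_n,z_n)-\braket\xi\eta_{ij}(z_n)\to0.
\]
The first term converges to \(\braket\xi\xi_{ii}(z)\). The function \(\braket\xi\eta_{ij}\) belongs to \(\Cont_0(Z_i\cap Z_j)\). A cluster point of \((z_n)\) in \(Z_i\cap Z_j\) would be equal to both \(z\) and \(z'\). So the second term converges to \(0\). Thus all diagonal entries of the positive operator \(\braket\xi\xi(z)\) vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:no-go}}]
By Lemma~\ref{lem:closure}, there are \(x\in X\), \(h\in\Xc_x\setminus\{x\}\), and distinct units \(x_n\neq x\) that converge to \(h\) and \(x\). Let \(Y_m\defeq\{x\}\cup\{x_n\mid n\ge m\}\) and \(Y\defeq Y_0\). Let \(\Gamma\subseteq Z^x\) be the isotropy group at \(x\).

Restrict an equivariant Kasparov cycle from \(D\) to \(\TT\) to the quotient of \(T_x\) that corresponds to \(\Gamma\). By Lemma~\ref{lem:vanish}, \(D\) acts by zero on the resulting module. So the composite
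\[
\K_*(D_x)\to\K_*(T_x)\cong\K^*(Z^x)\to\K^*(\Gamma)
\]
vanishes. The subsets \(Z^x\cap s^{-1}(Y_m)\) are open and closed in \(Z^x\), and they decrease to \(\Gamma\). So the last map is surjective by the continuity of K-theory. Any locally compact group is homeomorphic to the product of some \(\mathbb R^d\), a compact group and a discrete space \cite{CM}. So \(\K^*(\Gamma)\neq0\), and the first map is not surjective.

If \(G\) is étale, we may take \(Y=X\) instead. Then \(Z^x\) is discrete, so the last map is again surjective.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item \(G\) is Hausdorff;
\item any Fell bundle over \(G\) is Morita equivalent to an action;
\item any Fell bundle over \(G\) receives an equivariant Kasparov cycle from an action that is surjective on the K-theory of all fibres over \(X\).
\end{enumerate}
\end{corollary}

\begin{proof}
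The Stabilisation Trick shows that (1) implies (2). A Morita equivalence is a Kasparov cycle, so (2) implies (3). And (3) implies (1) by Theorem~\ref{the:no-go}.
\end{proof}

\begin{remark}
Upper semicontinuous fields are unavoidable in Theorem~\ref{the:main}. Let \(\alpha\) be an action on a \emph{continuous} field \(D\), and let units \(x_n\) converge to \(h\in\Xc_x\). If \(d,d'\in D\) and \(d'(x)=\alpha_h(d(x))\), then \(\norm{d'(x_n)-d(x_n)}\to0\). Hence \(\alpha_h=\Id\). Weak equivalences preserve the action of the isotropy group on \(\K_0(A_x)\). If \(G\) is étale and \(Y=X\), then \(h\) acts on \(\K_0(T_x)=\mathbb Z[r^{-1}(x)]\) by translation. So \(\TT\) is not weakly equivalent to an action on a continuous field unless \(G\) is Hausdorff.
\end{remark}

\section{Two explicit examples}
\label{sec:examples}

Let \(G\) be the interval with two origins from \cite[Section~8]{BM}. This is the group bundle over \([0,1]\) with fibre \(\mathbb Z/2\) at \(0\) and trivial fibres elsewhere. The translation action is described by a Fell bundle \(\A\) with
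\[
A=\{f\in\Cont([0,1],\Mat_2)\mid f(0)\text{ is diagonal}\}.
\]
Its fibre at the non-trivial arrow consists of the off-diagonal matrices. So \(V_0=\Mat_2\), and an expectation at \(0\) is a completely positive map on \(\Mat_2\) that is multiplicative on the diagonal. Hence \(B_0\) is the universal \(\Cst\)-algebra generated by two projections \(p_1,p_2\) with sum \(1\) and a contraction \(z=p_1zp_2\). Define \(\pi\colon B_0\to\Mat_2\) by \(p_i\mapsto e_{ii}\) and \(z\mapsto e_{12}\). Then
\[
B=\{(f,b)\in\Cont([0,1],\Mat_2)\oplus B_0\mid f(0)=\pi(b)\}.
\]
The homomorphisms \(z\mapsto\tau z\) deform \(B_0\) onto \(A_0=\mathbb C^2\). The asymptotic retraction cuts off the off-diagonal entries closer and closer to \(0\). In the spectrum of \(A\), the points of \((0,1]\) converge to two points that are exchanged by \(\mathbb Z/2\). In the spectrum of \(B\), they converge to the single point \(\pi\). This is how \(\B\) escapes the no-go theorem.

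Our second example concerns inverse semigroups, for which the Stabilisation Trick also fails \cite[Remark~8.1]{BM}. Definition~\ref{def:W} makes sense for Fell bundles over an inverse semigroup. Let \(S\defeq\{0,1,e_{11},e_{12},e_{21},e_{22}\}\subseteq\Mat_2\). As in \cite[Section~8]{BM}, the zero element may act by a non-zero ideal. Let \(\mathbb C^2\subseteq\Mat_2\) be the diagonal. The spaces
\[
A_t\defeq\{f\in\Cont_0([0,1),\Mat_2)\mid f(0)\in t\cdot\mathbb C^2\},\qquad t\in S,
\]
form a saturated Fell bundle over \(S\).

\begin{proposition}
This Fell bundle is not weakly equivalent to any action of \(S\) by partial automorphisms.
\end{proposition}

\begin{proof}
The kernel of \(\K_1(A_0)\to\K_1(A_{e_{11}})\) is a functor on Fell bundles over \(S\) that inverts \(W\). In our example, \(A_0=\Cont_0((0,1),\Mat_2)\), and \(A_{e_{11}}\) is a full hereditary subalgebra of the contractible algebra \(\Cont_0([0,1),\Mat_2)\). So the kernel is \(\mathbb Z\).

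An action by partial automorphisms gives ideals with \(D_{e_{11}}D_{e_{22}}=D_0\) and an isomorphism \(\alpha\colon D_{e_{11}}\to D_{e_{22}}\) that is the identity on \(D_0\). Let \(a\in D_{e_{11}}\). Then \(\alpha(a)d=\alpha(ad)=ad\) for \(d\in D_0\). So \(a^*(a-\alpha(a))\) annihilates \(D_0\), and it is congruent to \(a^*a\) modulo \(D_0\). Hence \(D_0\) is a direct summand in \(D_{e_{11}}\), and the kernel vanishes.
\end{proof}

\appendix
\section{Upper semicontinuous fields}
\label{sec:fields}

We recall how to topologise a family of Banach spaces \cite[Proposition~2.4]{BE}. Take a set of local sections with dense values, such that all linear combinations have upper semicontinuous norm functions. Then there is a unique topology of an upper semicontinuous field that makes them continuous. A map into the field is continuous if it is, near each point, uniformly approximated by continuous maps. As above, \(\beta\sim\beta'\) at \(g_0\) means that \(\norm{\beta(g)-\beta'(g)}\) vanishes at \(g_0\) and is continuous there.

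\begin{lemma}
\label{lem:generate}
Let \(\A\) be contained in a Fell bundle \((M_g)\) over the discrete groupoid underlying \(G\), which need not be saturated or separable. Let \(\Sigma\supseteq A\) be a self-adjoint, norm separable set of bounded sections of \((M_x)_{x\in X}\). Let \(R_x\subseteq M_x\) be the \(\Cst\)-algebra generated by their values. Assume that
\begin{enumerate}
\item \(R_x=A_xR_x\) for all \(x\in X\);
\item any polynomial in \(\Sigma\) has an upper semicontinuous norm function;
\item for \(b\in\Sigma\), \(g_0\in G\) and continuous sections \(a,a'\) of \(\A\) near \(g_0\), there is \(b'\) in the linear span of \(\Sigma\) with \(a(g)^*b(r(g))a'(g)\sim b'(s(g))\) at \(g_0\).
\end{enumerate}
Then the spaces \(R_g\defeq A_gR_{s(g)}\) form a Fell bundle over \(G\). Its topology is generated by the \emph{basic sections} \(\sum a_i(g)b_i(s(g))\), for continuous local sections \(a_i\) of \(\A\) and polynomials \(b_i\). The inclusion of \(\A\) and the sections in \(\Sigma\) are continuous.
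\end{lemma}

Polynomials are noncommutative and have no constant term. By the description of the topology, the continuity of a homomorphism or homotopy defined on \((R_g)\) may be checked on \(\A\) and \(\Sigma\).

\begin{proof}
We work near a fixed arrow \(g_0\). There are \(c_{ij}\in A\) with \(a_i(g)^*a_j(g)\sim c_{ij}(s(g))\). So the square of the norm of a basic section differs from \(\norm{(\sum b_i^*c_{ij}b_j)(s(g))}\) by a function that vanishes continuously at \(g_0\). It is upper semicontinuous at \(g_0\) by (2). Hence the basic sections define a topology.

Let \(b\) be a polynomial and \(\varepsilon>0\). By (1) and saturation, there are continuous sections \(e_i\) of \(\A\) near \(g_0\) such that
\[
\Bigl\lVert b(r(g))-\sum_ie_i(g)e_i(g)^*b(r(g))\Bigr\rVert<\varepsilon
\]
for \(g=g_0\). This persists near \(g_0\) by (2) because \(\sum e_i(g)e_i(g)^*\sim c(r(g))\) for some \(c\in A\). Insert such sums between the factors of a monomial and use (3). By induction on the length, \(a(g)^*b(r(g))a'(g)\) is approximated near \(g_0\) by \(b'(s(g))\) for polynomials \(b'\). One more insertion on the left shows that \(b(r(g))a(g)\) is approximated by basic sections.

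Hence the adjoint of a basic section is approximated by basic sections. So is a product of two of them: move the polynomial in the middle to the right, and use that \(a(g)a'(h)\sim a''(gh)\) for a suitable continuous section \(a''\). Thus the operations preserve the spaces \(R_g\) and are continuous. The bundle is saturated because \(\A\) is. Finally, \(a(g)\) and \(b\in\Sigma\) are locally approximated by \(a(g)c(s(g))\) and \(cb\) with \(c\in A\). So they are continuous.
\end{proof}

\begin{lemma}
\label{lem:translate}
Let \(U\in\UU\) and \(f\in\Contc(U,\A)\). Let \(a,a'\) be continuous sections of \(\A\) near \(g_0\). Let
\[
Y_x=G_x,\quad f^g=(f|_{G_{r(g)}})a(g),\qquad\text{or}\qquad Y_x=\Xc_x,\quad f^g=a(g)^*(f|_{\Xc_{r(g)}})a'(g).
\]
There are \(U'\in\UU\), a compact subset \(K'\subseteq U'\), and \(f'\in\Contc(U',\A)\) supported in \(K'\), such that \(f^g\) is supported in \(K'\) for \(g\) near \(g_0\) and \(f^g\sim f'|_{Y_{s(g)}}\) at \(g_0\) in the supremum norm.
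\end{lemma}

\begin{proof}
Write \(k^g\defeq kg\) in the first case and \(k^g\defeq g^{-1}kg\) in the second. Let \(K\defeq\supp f\). The set \((K\cap Y_{r(g_0)})^{g_0}\) is sparse, so it lies in some \(U'\in\UU\). Extend \(f^{g_0}\) to \(f'\in\Contc(U',\A)\). Let \(K'\subseteq U'\) be a compact neighbourhood of this sparse set and of \(\supp f'\).

Let \(g_n\to g_0\). Any sequence \(k_n\in K\cap Y_{r(g_n)}\) has a subsequence with a limit \(k'\in K\cap Y_{r(g_0)}\), and along it \(k_n^{g_n}\to k'^{g_0}\). So \(f^{g_n}\) is supported in \(K'\) for large \(n\).

It remains to show that \(\norm{f^{g_n}(l_n)-f'(l_n)}\to0\) if \(l_n\in K'\cap Y_{s(g_n)}\) converges to \(l\in K'\). Write \(l_n=k_n^{g_n}\) and \(l=k^{g_0}\), so that \(k_n\to k\). If \(k\in U\), then both terms converge to \(f'(l)\), and we are done. Let \(k\notin U\). Then \(f'(l)=0\), so \(\norm{f'(l_n)}\to0\). If infinitely many \(k_n\) were in \(K\), a limit \(k'\in K\) as above would satisfy \(k'^{g_0}=l\) because \(U'\) is Hausdorff. Then \(k=k'\in U\), which is false. So \(f^{g_n}(l_n)=0\) for large \(n\).
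\end{proof}

\begin{lemma}
\label{lem:convex}
Let \(d_m\ge0\) be uniformly bounded, upper semicontinuous functions on a compact Hausdorff space \(K\) that converge pointwise to \(0\). For any \(\varepsilon>0\), some convex combination of them is less than \(\varepsilon\) everywhere.
\end{lemma}

\begin{proof}
Assume not. The continuous functions that dominate some convex combination of the \(d_m\) form a convex set. It is disjoint from the open convex set \(\{w\in\Cont(K,\mathbb R)\mid w<\varepsilon\}\). The Hahn--Banach Theorem gives a Radon probability measure \(\mu\) with \(\int w\,\mathrm d\mu\ge\varepsilon\) for all continuous \(w\ge d_m\) and all \(m\). Then \(\int d_m\,\mathrm d\mu\ge\varepsilon\) by upper semicontinuity. This contradicts the Dominated Convergence Theorem.
\end{proof}

\end{document}
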